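\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Lit}{\operatorname{Lit}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ngen}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Littlewood Functions on Quotients of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-elementary hyperbolic group has an infinite quotient with Property (T) in which the $\ell^2$-norm of a non-negative function is bounded, up to an absolute constant, by the geometric mean of its Littlewood norm and its convolution norm. In this quotient, every Cayley graph of degree $n$ has finite subgraphs of average degree at least a constant times $n^{1/3}$, so the Littlewood exponent is at most $3$. If the Cayley graph is Ramanujan up to a constant, the bound improves to the optimal order $n^{1/2}$. We do not reach Littlewood exponent $2$.
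\end{abstract}

\maketitle

\section{Introduction}

Littlewood functions link the isoperimetry of a group to its uniformly bounded representations. A function $f$ on a group $G$ is a \emph{Littlewood function} if $f(x^{-1}y)=f_1(x,y)+f_2(x,y)$, where
\[
\sup_x\sum_y|f_1(x,y)|+\sup_y\sum_x|f_2(x,y)|<\infty .
\]
The infimum of this quantity over all decompositions is the norm $\|f\|_{T_1}$, and the space of such functions is $T_1(G)$. By Wysocza\'nski \cite{Wys88}, $G$ is amenable if and only if $T_1(G)=\ell^1(G)$. By Bo\.zejko--Fendler \cite{BF91}, $T_1(G)\subseteq\ell^2(G)$ whenever $G$ is unitarizable. If $G$ has a non-abelian free subgroup, then $T_1(G)$ lies in no $\ell^p(G)$ with $p<\infty$.

Gerasimova--Gruber--Monod--Thom \cite{GGMT} introduced the \emph{Littlewood exponent}
\[
\Lit(G)=\inf\{p \mid T_1(G)\subseteq \ell^p(G)\}
\]
and proved that $\Lit(G)>1$ exactly when $G$ is non-amenable. They used graphical small cancellation to construct an infinite group with Property (T) and finite Littlewood exponent. They asked for a non-amenable group with $\Lit\leq2$, and they note that their method cannot give one.

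\subsection{An inequality at the Bo\.zejko--Fendler exponent}

We compare two norms, one isoperimetric and one spectral.

\begin{defn}
Let $\mc F(G)$ be the set of non-zero, finitely supported functions $f\colon G\to[0,\infty)$ with $f(s)=f(s^{-1})$ for all $s$. For $f\in\mc F(G)$, let $\lambda(f)$ be the norm of convolution by $f$ on $\ell^2(G)$. For any $f\geq0$, let
\[
\nu(f)=\sup_F\frac1{|F|}\sum_{x,y\in F}f(x^{-1}y),
\]
where $F$ ranges over the non-empty finite subsets of $G$.
\end{defn}

If $S$ is a finite symmetric set, then $\nu(\one_S)$ is the supremum of the average degrees of the finite subgraphs of the Cayley graph for $S$. The norm $f\mapsto\nu(|f|)$ is equivalent to $\|\cdot\|_{T_1}$, see \cite[Sections 2 and 4]{GGMT}. The inclusion $T_1(G)\subseteq\ell^2(G)$ therefore amounts to an inequality $\|f\|_2^2\leq C\nu(f)^2$. We always have $\nu(f)\leq\lambda(f)$. Our first theorem proves the inequality in a non-amenable group, with one of the two factors $\nu(f)$ replaced by $\lambda(f)$.

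\begin{theorem}\label{thm:main}
Every non-elementary hyperbolic group has an infinite quotient $\Lambda$ with Property (T) such that
\begin{equation}\label{eq:main}
\|f\|_2^2\leq 32\,\nu(f)\,\lambda(f)\qquad\text{for all }f\in\mc F(\Lambda).
\end{equation}
\end{theorem}

\begin{example}
Let $S$ consist of the elements of a free basis and their inverses, and let $n=|S|$. Then $\nu(\one_S)=2$ and $\lambda(\one_S)=2\sqrt{n-1}$, so \eqref{eq:main} fails for large $n$. Such sets are the standard witnesses to the failure of $T_1\subseteq\ell^2$.
\end{example}

Theorem~\ref{thm:main} excludes all witnesses whose convolution norm is comparable to their $\ell^2$-norm. Indeed, if $f\in\mc F(\Lambda)$ and $\lambda(f)\leq C\|f\|_2$, then
\[
\frac{\|f\|_2}{32C}\leq\nu(f)\leq C\|f\|_2 .
\]
In particular, $\nu(\one_S)$ has order exactly $|S|^{1/2}$ along any family of Cayley graphs of $\Lambda$ that are Ramanujan up to a constant.

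\subsection{The Littlewood exponent}

When $\lambda(\one_S)$ is large, Cheeger's inequality already provides dense subgraphs. Together with \eqref{eq:main}, this gives a bound for every set.

\begin{theorem}\label{thm:lit}
Let $\Lambda$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every non-empty finite symmetric set $S\subset\Lambda$ satisfies $\nu(\one_S)\geq\frac1{13}|S|^{1/3}$.
\item Every $f\in T_1(\Lambda)$ satisfies $\#\{s\mid |f(s)|\geq t\}\leq 2^{14}\,t^{-3}\|f\|_{T_1}^3$ for all $t>0$.
\end{enumerate}
In particular, $1<\Lit(\Lambda)\leq3$.
\end{theorem}

\begin{remark}
These results fall short of answering the question of \cite{GGMT}. We obtain the exponent $2$ for functions with $\lambda(f)=O(\|f\|_2)$, but only the exponent $3$ in general. The worst case for our argument is a set of size $n$ with $\lambda(\one_S)\approx n^{2/3}$.
\end{remark}

The overall scheme comes from \cite{GGMT}: one treats the finite sets one at a time, uses a randomly labeled graph for each, and relies on Property (T) to keep the limit non-amenable. Random labelings of graphs of large girth go back to Gromov \cite{Gro03}, see also \cite{AD08}.

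The difference lies in how the graph is used. In \cite{GGMT} the graph itself is added as a relator. This requires a small cancellation condition, and the degree of the graph is restricted to $|S|^{2\epsilon}$ for a small constant $\epsilon$. We ask only that the fundamental group of the graph be quasiconvex. We then make this subgroup finite, rather than trivial, using the Dehn filling theorem of Agol--Groves--Manning \cite{Ago13}. No bound on pieces is needed, and the degree can be a constant multiple of $1/\rho$, where $\rho$ is the spectral radius. This is the analogue for graphs of the critical density found by Ollivier \cite{Oll04} for quotients of hyperbolic groups by random words.

Two questions remain.

\begin{question}
Does every non-elementary hyperbolic group have an infinite quotient with Property (T) and Littlewood exponent at most $2$?
\end{question}

\begin{question}
Does \eqref{eq:main} imply a bound better than $3$ on the Littlewood exponent?
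\end{question}

\subsection{Outline}

In Section~\ref{sec:norms}, we extend $\nu$ to Schreier graphs and describe its behavior under quotient maps. The main result of Section~\ref{sec:random} is Proposition~\ref{prop:random}, which gives a free quasiconvex subgroup with a dense Schreier graph. In Section~\ref{sec:filling}, we make such a subgroup finite while keeping the ambient group infinite. We combine these steps in Section~\ref{sec:limit} to prove Theorems~\ref{thm:main} and~\ref{thm:lit}.

\section{Norms and quotient maps}\label{sec:norms}

Let $G$ act on a set $\Omega$ on the right, and let $f\in\mc F(G)$. For a non-zero, finitely supported function $u\colon\Omega\to[0,\infty)$, set
\[
E_f(u)=\sum_{x\in\Omega}\sum_{s\in G}f(s)\min\{u(x),u(xs)\},
\qquad
\nu_\Omega(f)=\sup_u\frac{E_f(u)}{\|u\|_1}.
\]
If $\pi$ is a map of sets, then $\pi_*u$ denotes the function obtained by summing $u$ over the fibers of $\pi$.

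\begin{lemma}\label{lem:nu}
Let $f\in\mc F(G)$.
\begin{enumerate}
\item If there is a $G$-equivariant map $\Omega\to\Omega'$, then $\nu_\Omega(f)\leq\nu_{\Omega'}(f)$.
\item If $K\leq G$ is finite, then $\nu_{K\backslash G}(f)=\nu(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\colon\Omega\to\Omega'$ be equivariant. For $y\in\Omega'$ and $s\in G$, multiplication by $s$ maps $\varphi^{-1}(y)$ bijectively onto $\varphi^{-1}(ys)$. Hence
\[
\sum_{x\in\varphi^{-1}(y)}\min\{u(x),u(xs)\}\leq\min\{\varphi_*u(y),\varphi_*u(ys)\}.
\]
So $E_f(u)\leq E_f(\varphi_*u)$. Since $\|\varphi_*u\|_1=\|u\|_1$, this proves (1).

For (2), first let $K$ be trivial. If $F\subset G$ is finite, then $E_f(\one_F)=\sum_{x,y\in F}f(x^{-1}y)$. For general $u$, put $F_t=\{x\mid u(x)>t\}$. Then
\[
E_f(u)=\int_0^\infty E_f(\one_{F_t})\,dt,\qquad \|u\|_1=\int_0^\infty|F_t|\,dt .
\]
It follows that $\nu_G(f)=\nu(f)$. For any finite $K$, pulling a function back from $K\backslash G$ to $G$ multiplies both $E_f(u)$ and $\|u\|_1$ by $|K|$. Thus $\nu_{K\backslash G}(f)\leq\nu_G(f)$, and the reverse inequality follows from (1).
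\end{proof}

\begin{lemma}\label{lem:quotient}
Let $\pi\colon G\to Q$ be a surjective homomorphism and let $f\in\mc F(G)$.
\begin{enumerate}
\item If $H\leq G$ and $\pi(H)$ is finite, then $\nu(\pi_*f)\geq\nu_{H\backslash G}(f)$. In particular, $\nu(\pi_*f)\geq\nu(f)$.
\item We have $\lambda(\pi_*f)\geq\lambda(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts on $\pi(H)\backslash Q$ through $\pi$, and on this set $E_f=E_{\pi_*f}$. Apply Lemma~\ref{lem:nu}(1) to the map $H\backslash G\to\pi(H)\backslash Q$, and then apply Lemma~\ref{lem:nu}(2) in $Q$. This proves (1).

By Kesten \cite{Kes59}, $\lambda(f)=\lim_k f^{*2k}(1)^{1/2k}$. Since $f\geq0$, we have $(\pi_*f)^{*2k}(1)\geq f^{*2k}(1)$, which gives (2).
\end{proof}

We also use the following estimates. For $f\in\mc F(G)$,
\begin{equation}\label{eq:easy}
\|f\|_\infty\leq\nu(f)\leq\|f\|_1,\qquad \|f\|_\infty\leq\lambda(f)\leq\|f\|_1 .
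\end{equation}
For the first lower bound, test with $F=\{1,s\}$. For the second, apply the operator to a point mass. Next, summing a decomposition of $f\in T_1(G)$ over $F\times F$ shows that
\begin{equation}\label{eq:T1}
\nu(|f|)\leq\|f\|_{T_1}.
\end{equation}
Finally, Cheeger's inequality takes the following form.

\begin{theorem}[{\cite{Moh88}, see \cite[Sections 2.1 and 4.1]{GGMT}}]\label{thm:cheeger}
If $S$ is a non-empty finite symmetric subset of a group, then $\lambda(\one_S)^2\leq2\,|S|\,\nu(\one_S)$.
\end{theorem}

\section{Quasiconvex subgroups from randomly labeled graphs}\label{sec:random}

This section is devoted to the following statement.

\begin{proposition}\label{prop:random}
Let $G$ be a hyperbolic group and let $f\in\mc F(G)$. There is a finitely generated, free, quasiconvex subgroup $H\leq G$, possibly trivial, such that
\[
\nu_{H\backslash G}(f)\geq\frac{\|f\|_2^2}{32\,\lambda(f)} .
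\]
\end{proposition}

We fix a word metric on $G$ and write $|g|$ for the length of $g$. A sequence $(x_i)$ in $G$, indexed by an interval of $\Z$, is a \emph{$\kappa$-quasigeodesic} if
\[
\kappa^{-1}|i-j|-\kappa\leq|x_i^{-1}x_j|\leq\kappa|i-j|+\kappa
\]
for all $i,j$. It is an \emph{$L$-local} $\kappa$-quasigeodesic if this holds whenever $|i-j|\leq L$. Hyperbolicity enters through the local-to-global principle.

\begin{theorem}[{\cite[Chapter 3]{CDP90}}]\label{thm:local}
For every $\kappa\geq1$ there are $L$ and $\kappa'$ such that every $L$-local $\kappa$-quasigeodesic in $G$ is a $\kappa'$-quasigeodesic.
\end{theorem}

\subsection{Choice of constants}

Write $a=\|f\|_1$, $\mu=f/a$ and $\rho=\lambda(f)/a$. Then $\mu$ is a symmetric probability measure whose convolution operator has norm $\rho$. Hence
\begin{equation}\label{eq:decay}
\mu^{*k}(g)\leq\rho^k\qquad\text{for all }g\in G\text{ and }k\geq1 .
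\end{equation}

If $\rho>1/12$, then \eqref{eq:easy} gives
\[
\nu(f)\geq\|f\|_\infty\geq\frac{\|f\|_2^2}{a}\geq\frac{\|f\|_2^2}{12\lambda(f)},
\]
and the trivial subgroup satisfies Proposition~\ref{prop:random}. For the rest of the section we assume that $\rho\leq1/12$. We choose constants in the following order.
\begin{enumerate}
\item Let $d=\lfloor 1/(4\rho)\rfloor$. Then $d\geq3$ and $\frac18\leq d\rho\leq\frac14$.
\item Choose $q\geq2$ such that the ball of radius $r$ in $G$ has at most $q^r$ elements for all real $r\geq0$. Let $\alpha=\log2/\log q$.
\item Choose an integer $k_0\geq1$ with $2^{4-k_0}\,a\,\|f\|_\infty\leq\|f\|_2^2$.
\item Choose $\kappa\geq\max\{k_0,1/\alpha\}$ with $|s|\leq\kappa$ for all $s$ in the support of $f$.
\item Let $L\geq k_0$ be an integer and $\kappa'$ a constant that satisfy Theorem~\ref{thm:local} for $\kappa$.
\end{enumerate}

\subsection{The random labeling}

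By \cite{ES63}, there is a finite simple $d$-regular graph $\Theta$ of girth greater than $L$. Let $V$ be its vertex set. We regard each edge as a pair of oriented edges $e,\bar e$.

Independently for each edge, choose a label $\ell(e)$ with law $\mu$ for one orientation and set $\ell(\bar e)=\ell(e)^{-1}$. Since $\mu$ is symmetric, both labels have law $\mu$. The label of a path is the product in $G$ of the labels of its oriented edges. A path is \emph{reduced} if it does not backtrack.

\begin{defn}
A vertex is \emph{bad} if it is the origin of a reduced path of some length $k$, with $k_0\leq k\leq L$, whose label $g$ satisfies $|g|\leq\alpha k$.

An edge $\{e,\bar e\}$ is \emph{clean} if $e$ is the only oriented edge at its origin with label $\ell(e)$, and $\bar e$ is the only oriented edge at its origin with label $\ell(\bar e)$.
\end{defn}

\begin{lemma}\label{lem:bad}
Each vertex is bad with probability at most $2^{1-k_0}$.
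\end{lemma}

\begin{proof}
A reduced path of length $k\leq L$ is embedded, because the girth exceeds $L$. Its label therefore has law $\mu^{*k}$. The ball of radius $\alpha k$ has at most $2^k$ elements, so by \eqref{eq:decay} the label lies in this ball with probability at most $(2\rho)^k$. At most $d^k$ reduced paths of length $k$ start at a given vertex. The probability that the vertex is bad is thus at most
\[
\sum_{k\geq k_0}(2d\rho)^k\leq\sum_{k\geq k_0}2^{-k}=2^{1-k_0}.\qedhere
\]
\end{proof}

The \emph{weight} $W(\Theta')$ of a subgraph $\Theta'$ is the sum of $f(\ell(e))$ over its oriented edges $e$.

\begin{lemma}\label{lem:graph}
For some labeling, $\Theta$ has a connected subgraph $\Theta_0$ with vertex set $V_0$ such that every edge of $\Theta_0$ is clean and has no bad endpoint, and
\[
W(\Theta_0)\geq\frac{\|f\|_2^2}{32\,\lambda(f)}\,|V_0| .
\]
\end{lemma}

\begin{proof}
Fix an oriented edge $e$ and condition on $\ell(e)=s$. There are $2(d-1)$ other edges at the endpoints of $e$, and their labels are independent of $\ell(e)$. By \eqref{eq:decay}, the conditional probability that $\{e,\bar e\}$ is not clean is at most $2d\mu(s)\leq2d\rho\leq\frac12$. As $\Theta$ has $d|V|$ oriented edges, the expected total weight of the clean edges is at least
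\[
d|V|\cdot\frac12\sum_{s}\mu(s)f(s)=\frac{d\,\|f\|_2^2}{2a}\,|V| .
\]

The edges at a vertex have total weight at most $2d\|f\|_\infty$. By Lemma~\ref{lem:bad} and the choice of $k_0$, the expected total weight of the edges with a bad endpoint is at most
\[
2^{1-k_0}\cdot2d\,\|f\|_\infty\,|V|\leq\frac{d\,\|f\|_2^2}{4a}\,|V| .
\]

Let $\Theta'$ have vertex set $V$ and consist of the clean edges with no bad endpoint. Subtracting the two estimates shows that, for some labeling,
\[
W(\Theta')\geq\frac{d\,\|f\|_2^2}{4a}\,|V|\geq\frac{\|f\|_2^2}{32\,\lambda(f)}\,|V|,
\]
where we used $d/a=d\rho/\lambda(f)\geq1/(8\lambda(f))$. Both the weight and the number of vertices are additive over components. Hence some component $\Theta_0$ of $\Theta'$ satisfies the same inequality.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:random}}

Let $\Theta_0$ be as in Lemma~\ref{lem:graph} and fix $v_0\in V_0$. Reading labels defines a homomorphism $\pi_1(\Theta_0,v_0)\to G$. Let $H$ be its image.

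\begin{lemma}
The subgroup $H$ is finitely generated, free and quasiconvex.
\end{lemma}

\begin{proof}
Let $T$ be the universal cover of $\Theta_0$, based at a lift of $v_0$. Send each vertex of $T$ to the label of the path from the basepoint to it. This map to $G$ is equivariant.

Consider a geodesic in $T$ of length $k$, where $1\leq k\leq L$, and let $g$ be its label. Then $|g|\leq\kappa k$. If $k<k_0$, then $\kappa^{-1}k-\kappa\leq0\leq|g|$. If $k\geq k_0$, the geodesic projects to a reduced path whose origin is not bad, so $|g|>\alpha k\geq\kappa^{-1}k$.

Thus geodesics in $T$ map to $L$-local $\kappa$-quasigeodesics. By Theorem~\ref{thm:local}, the map is a quasi-isometric embedding. The free group $\pi_1(\Theta_0,v_0)$ acts freely and cocompactly on $T$, so it embeds in $G$ as an undistorted subgroup. Undistorted subgroups of hyperbolic groups are quasiconvex.
\end{proof}

It remains to estimate $\nu_{H\backslash G}(f)$. For $v\in V_0$, let $\varphi(v)=Hg$, where $g$ is the label of a path in $\Theta_0$ from $v_0$ to $v$. This coset does not depend on the path. If $e$ is an oriented edge from $v$ to $w$, then $\varphi(w)=\varphi(v)\ell(e)$. Put $u(x)=|\varphi^{-1}(x)|$, so that $\|u\|_1=|V_0|$.

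Fix $x\in H\backslash G$ and $s\in G$. Consider the oriented edges of $\Theta_0$ that have label $s$ and origin in $\varphi^{-1}(x)$. Their terminal vertices lie in $\varphi^{-1}(xs)$. Since all edges of $\Theta_0$ are clean, their origins are pairwise distinct, and so are their terminal vertices. There are therefore at most $\min\{u(x),u(xs)\}$ of them. Multiplying by $f(s)$ and summing over $x$ and $s$ gives $W(\Theta_0)\leq E_f(u)$. Hence
\[
\nu_{H\backslash G}(f)\geq\frac{W(\Theta_0)}{|V_0|}\geq\frac{\|f\|_2^2}{32\,\lambda(f)} .
\]
This proves Proposition~\ref{prop:random}. \qed

\section{Making a quasiconvex subgroup finite}\label{sec:filling}

The subgroup from Proposition~\ref{prop:random} need not be malnormal, so one Dehn filling may not suffice. We use a sequence of fillings instead.

The \emph{height} of $H\leq G$ is the largest $k$ for which there are distinct cosets $g_1H,\dots,g_kH$ with $\bigcap_ig_iHg_i^{-1}$ infinite. Finite subgroups have height $0$. Quasiconvex subgroups of hyperbolic groups have finite height \cite{GMRS98}.

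A group is \emph{virtually special} if a finite-index subgroup is the fundamental group of a compact special cube complex. Finitely generated free groups are examples. An infinite virtually special group has a finite-index subgroup that maps onto $\Z$, because it virtually embeds in a right-angled Artin group.

The next theorem is the inductive step in the appendix to \cite{Ago13}. It relies on Wise's Malnormal Special Quotient Theorem \cite{Wis21}.

\begin{theorem}[{Agol--Groves--Manning, \cite[Theorem A.22 and proof of Theorem A.1]{Ago13}}]\label{thm:AGM}
Let $G$ be hyperbolic and let $H\leq G$ be an infinite, quasiconvex, virtually special subgroup of infinite index. There is a finite collection $\mc P$ of subgroups with the following properties.
\begin{enumerate}
\item The group $G$ is hyperbolic relative to $\mc P$. Each $P\in\mc P$ has a finite-index subgroup contained in a conjugate of $H$.
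\item For every finite set $B\subset G\setminus\{1\}$ there are finite-index normal subgroups $N_P\lhd P$, disjoint from $B$, such that $\bar G=G/\ngen{N_P\mid P\in\mc P}$ is hyperbolic and the image of $H$ in $\bar G$ is quasiconvex, virtually special and of smaller height than $H$.
\end{enumerate}
\end{theorem}

We need $\bar G$ to be infinite. For this we use two results of Osin.

\begin{theorem}[{\cite[Corollaries 1.7 and 4.5]{Osi06}, \cite[Theorem 1.1]{Osi07}}]\label{thm:osin}
Let $G$ be an infinite group that is hyperbolic relative to a finite collection $\mc P$ of proper subgroups.
\begin{enumerate}
\item There is an infinite virtually cyclic subgroup $E$ such that $G$ is hyperbolic relative to $\mc P\sqcup\{E\}$.
\item For every finite collection $\mc Q$ relative to which $G$ is hyperbolic, there is a finite set $B\subset G\setminus\{1\}$ with the following property. If $N_Q\lhd Q$ is disjoint from $B$ for each $Q\in\mc Q$, then each $Q/N_Q$ embeds in $G/\ngen{N_Q\mid Q\in\mc Q}$.
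\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:finite}
Let $G$ be an infinite hyperbolic group with Property (T), and let $H\leq G$ be quasiconvex and virtually special. Then $G$ has an infinite hyperbolic quotient in which the image of $H$ is finite.
\end{proposition}

\begin{proof}
We argue by induction on the height of $H$. If the height is $0$, then $H$ is finite and we take $G$ itself.

Suppose that $H$ is infinite. A finite-index subgroup of $H$ maps onto $\Z$, so Property (T) forces $H$ to have infinite index in $G$. Let $\mc P$ be given by Theorem~\ref{thm:AGM}. By part (1) of that theorem, the members of $\mc P$ have infinite index in $G$, and in particular they are proper.

Let $E$ be given by Theorem~\ref{thm:osin}(1), and let $B$ be given by Theorem~\ref{thm:osin}(2) for $\mc Q=\mc P\sqcup\{E\}$. Choose the subgroups $N_P$ as in Theorem~\ref{thm:AGM}(2) for this $B$, and set $N_E=\{1\}$. Then $E$ embeds in $\bar G$, so $\bar G$ is infinite. It is hyperbolic, and it inherits Property (T) from $G$. The image of $H$ is quasiconvex, virtually special and of smaller height, so the inductive hypothesis applies.
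\end{proof}

\section{Passing to the limit}\label{sec:limit}

Sections~\ref{sec:random} and~\ref{sec:filling} combine into a single step.

\begin{proposition}\label{prop:step}
Let $G$ be an infinite hyperbolic group with Property (T), and let $f\in\mc F(G)$. There is a surjective homomorphism $\pi$ from $G$ to an infinite hyperbolic group such that
\[
\nu(\pi_*f)\geq\frac{\|f\|_2^2}{32\,\lambda(f)} .
\]
\end{proposition}

\begin{proof}
Take $H$ from Proposition~\ref{prop:random} and $\pi$ from Proposition~\ref{prop:finite}. Then apply Lemma~\ref{lem:quotient}(1).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient (see \cite{Ols93} and \cite[Theorem 1.4]{AMO07}). There are non-elementary hyperbolic groups with Property (T), such as cocompact lattices in $\mathrm{Sp}(2,1)$. Hence the given group has an infinite hyperbolic quotient $G_0$ with Property (T).

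List the rational-valued elements of $\mc F(G_0)$ as $f_1,f_2,\dots$, so that each appears infinitely often. Suppose that the infinite hyperbolic quotient $G_{n-1}$ of $G_0$ has been defined, and let $h_n\in\mc F(G_{n-1})$ be the push-forward of $f_n$. Let $\pi_n\colon G_{n-1}\to G_n$ be given by Proposition~\ref{prop:step} for $h_n$. Define $\Lambda$ to be the direct limit of
\[
G_0\to G_1\to G_2\to\cdots .
\]

The group $\Lambda$ has Property (T), since it is a quotient of $G_0$. If $\Lambda$ were finite, then the kernel of $G_0\to\Lambda$ would be finitely generated. It would then have trivial image in some $G_n$, and $G_n$ would be finite. So $\Lambda$ is infinite.

Now let $f\in\mc F(\Lambda)$ be rational-valued. Choose one preimage in $G_0$ of each element of its support, and transfer the values of $f$ to these preimages. Average the resulting function with its reflection under $s\mapsto s^{-1}$. This gives a rational-valued $\tilde f\in\mc F(G_0)$ whose push-forward to $\Lambda$ is $f$.

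The support of $\tilde f$ is finite, so for all large $n$ its image in $G_{n-1}$ injects into $\Lambda$. Choose such an $n$ with $f_n=\tilde f$. Then $\|h_n\|_2=\|f\|_2$. By Lemma~\ref{lem:quotient},
\[
\nu(f)\geq\nu\big((\pi_n)_*h_n\big)\geq\frac{\|h_n\|_2^2}{32\,\lambda(h_n)}\geq\frac{\|f\|_2^2}{32\,\lambda(f)} .
\]

This is \eqref{eq:main} for rational-valued $f$. The three norms in \eqref{eq:main} are continuous with respect to the $\ell^1$-norm, so the inequality holds for all $f\in\mc F(\Lambda)$. \qed

\subsection{The proof of Theorem~\ref{thm:lit}}

Let $S\subset\Lambda$ be non-empty, finite and symmetric, and put $n=|S|$. Squaring \eqref{eq:main} and applying Theorem~\ref{thm:cheeger} gives
\[
n^2\leq2^{10}\,\nu(\one_S)^2\,\lambda(\one_S)^2\leq2^{11}\,n\,\nu(\one_S)^3 .
\]
Therefore
\begin{equation}\label{eq:cube}
|S|\leq2^{11}\,\nu(\one_S)^3 .
\end{equation}
Since $2^{11}<13^3$, this proves (1).

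For (2), let $f\in T_1(\Lambda)$ and $t>0$. Let $A$ be a non-empty finite set on which $|f|\geq t$, and put $S=A\cup A^{-1}$. Then $t\,\one_S(s)\leq|f(s)|+|f(s^{-1})|$ for all $s$. On non-negative functions, $\nu$ is monotone, subadditive and invariant under $s\mapsto s^{-1}$. So \eqref{eq:T1} gives $\nu(\one_S)\leq2\|f\|_{T_1}/t$. By \eqref{eq:cube},
\[
|A|\leq|S|\leq2^{14}\,t^{-3}\,\|f\|_{T_1}^3 .
\]
This proves (2).

It follows that $T_1(\Lambda)\subseteq\ell^p(\Lambda)$ for every $p>3$, that is, $\Lit(\Lambda)\leq3$. An infinite group with Property (T) is non-amenable, so $\Lit(\Lambda)>1$ by \cite[Theorem 1.1]{GGMT}. \qed

\end{document}
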